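\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\bd}{\partial}
\newcommand{\h}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Curvature bounds and obstructions]{Curvature bounds and obstructions for surfaces in hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed $\pi_1$-injective surface of positive genus embedded in a complete hyperbolic 3-manifold is isotopic to a surface with principal curvatures less than $4$ in absolute value. Up to homotopy, every map of a closed orientable surface satisfies the optimal bound $1+\epsilon$. In contrast, we construct strongly irreducible Heegaard surfaces of arbitrarily large genus $g$, in manifolds of bounded volume, which cannot be isotoped to have principal curvatures smaller than $cg^{1/3}$. This disproves the Heegaard case of a theorem of Breslin.
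\end{abstract}

\maketitle

\section{Introduction}

How sharply must a surface in a hyperbolic 3-manifold bend? Write $\|S\|$ for the largest absolute value of a principal curvature of $S$. A closed surface with $\|S\|<1$ is quasi-Fuchsian, so many surfaces cannot be moved below this threshold. In the other direction, Breslin \cite[Theorem 1]{Bre10} states that a universal bound $\|S\|\le\omega$ can be reached in any complete orientable hyperbolic 3-manifold in three cases: by isotopy for embedded $\pi_1$-injective surfaces, by homotopy for immersed ones, and by isotopy for strongly irreducible Heegaard surfaces. We give an explicit constant in the first case, give the optimal constant in the second, and show that there is no constant in the third.

\begin{thm}\label{bounds}
Let $M$ be a complete orientable hyperbolic 3-manifold and $S$ a closed connected orientable surface.
\begin{enumerate}
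\item If $S\subset M$ is embedded, $\pi_1$-injective and not a sphere, then $S$ is isotopic to a surface $S'$ with $\|S'\|<4$.
\item For every $\epsilon>0$, every continuous map $S\to M$ is homotopic to an immersion $S'$ with $\|S'\|\le 1+\epsilon$.
\end{enumerate}
\end{thm}

The constant in \cite{Bre10} comes from a compactness argument. For closed $M$ one can instead use Schoen's estimate for stable minimal surfaces \cite{Sch}, as in the recent paper \cite{LT}, but we know of no earlier numerical bound. Ours combines the Bochner formula for a positive Jacobi field with Simons' identity. Lynch \cite{Lyn} uses this combination for hypersurfaces of Euclidean space. When the image of $\pi_1(S)$ is non-elementary, part (2) follows quickly from the theorem of Gallo--Kapovich--Marden \cite{GKM} and a construction of Epstein \cite{Eps}; Smith \cite[Corollary 1.3]{Smi} already obtained locally convex immersions from \cite{GKM}. The elementary case needs a separate construction.

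Our main result concerns Heegaard surfaces.

\begin{thm}\label{heegaard}
There are constants $c,V>0$, closed orientable hyperbolic 3-manifolds $M_n$ of volume at most $V$, and strongly irreducible Heegaard surfaces $S_n\subset M_n$ of genus $g_n\to\infty$, such that every surface $S'$ isotopic to $S_n$ has $\|S'\|\ge c\,g_n^{1/3}$.
\end{thm}

This contradicts the Heegaard case of \cite[Theorem 1]{Bre10}. The proof there assumes that a surface can be made almost normal without entering any tetrahedron that it did not already meet. Almost normal surfaces are found by sweeping out the whole manifold, however, and Theorem \ref{heegaard} shows that the step cannot be repaired. The step is not needed in a closed manifold without thin part, so that argument still gives a bound in terms of the injectivity radius.

The constant in Theorem \ref{bounds}(2) cannot be lowered, and it is not available for isotopy.

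\begin{thm}\label{fiber}
Let $F$ be a fiber of a closed orientable hyperbolic 3-manifold which fibers over the circle. Then $F$ is not homotopic to an immersion $F'$ with $\|F'\|\le1$. Moreover, there is an $\eta>0$ such that every surface $F'$ isotopic to $F$ has $\|F'\|>1+\eta$.
\end{thm}

The first assertion is essentially in \cite{Bre11}. Gaps as in the second were known for \emph{minimal} fibers \cite{Bre11,FVP,HL}. Thus the best universal constants in Breslin's three cases are, respectively, a number in $(1,4]$, exactly $1$ (not attained), and $\infty$. We do not determine the first number, and we do not claim that the exponent in Theorem \ref{heegaard} is sharp.

The surfaces in Theorem \ref{heegaard} consist of two pages of an open book, made strongly irreducible by twisting along the binding. This device is due to Casson and Gordon (see the appendix of \cite{MoS}). If such a surface has small curvature, then each handlebody is an $I$-bundle outside a part of bounded complexity, as in normal surface theory. The twisting forces the binding into the bounded part on at least one side. This is impossible when the binding is a short geodesic whose Margulis tube has only long longitudes.

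Section 2 contains definitions and lemmas. Theorems \ref{bounds} and \ref{fiber} are proved in Section 3, and Theorem \ref{heegaard} in Section 4.

\section{Definitions and Lemmas}

All 3-manifolds are connected and orientable. The letters $C$ and $c$ denote positive constants whose values may change from line to line. We begin with the estimate behind Theorem \ref{bounds}(1).\\

\noindent\textbf{Theorem A} (\cite{Sch}, \cite{FS}) At distance at least $1$ from its boundary, a two-sided stable minimal surface immersed in a Riemannian 3-manifold has second fundamental form bounded in terms of the ambient curvature tensor and its derivative. If the surface is complete and noncompact, it carries a positive Jacobi field.

\begin{lemma}\label{stable}
A complete two-sided stable minimal surface immersed in $\h^3$ has principal curvatures at most $\sqrt{15}$ in absolute value.
\end{lemma}

\begin{proof}
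Let $\pm k$ be the principal curvatures and $e^w$ a positive Jacobi field. Put $a=|\nabla w|^2$, $b=k^2$ and $T=a+2b-2$. The Gauss curvature is $-1-b$, and the Jacobi equation says $\Delta w=-T$. The Bochner formula and Simons' identity (where $b>0$) give
\begin{align}
\tfrac12\Delta a&=|\nabla^2w|^2-\langle\nabla w,\nabla a\rangle-2\langle\nabla w,\nabla b\rangle-(1+b)a,\notag\\
\Delta b&=|\nabla b|^2/b-4b(1+b).\label{simons}
\end{align}
The function $p=b+\frac54a$ is bounded, by Theorem A, the Harnack inequality and interior estimates. After passing to a pointed limit of the surface and the normalized Jacobi field, we may assume that $p$ attains its supremum. We work at a maximum point, where $\nabla b=-\frac54\nabla a$, and suppose that $p\ge15$.

If $a,b>0$, let $s=\nabla^2w(\nabla w,\nabla w)/a$. Then
\[
\langle\nabla w,\nabla a\rangle=2as,\qquad |\nabla b|^2\ge\tfrac{25}4as^2,\qquad |\nabla^2w|^2\ge s^2+(s+T)^2 .
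\]
Therefore
\[
0\ge\tfrac25\Delta p\ge T^2+4(p-1)s+\frac{2p}{b}s^2-\tfrac45(1+b)(p+b).
\]
Minimizing over $s$ gives
\begin{equation}\label{max}
0\ge T^2-\frac{2b(p-1)^2}{p}-\tfrac45(1+b)(p+b).
\end{equation}
This also holds if $a=0$, since then $\nabla b=0$ and $|\nabla^2w|^2\ge T^2/2$. It holds if $b=0$, since then $\nabla b=0$, $\Delta b\ge0$ and $s=0$.

As $T=\frac45p+\frac65b-2$, the right side of \eqref{max} equals
\[
\tfrac{16}{25}b^2-\left(\tfrac{22}{25}p+\tfrac85+\tfrac2p\right)b+\tfrac{16}{25}p^2-4p+4 .
\]
For $p\ge15$ the expression in parentheses is at most $p$. The whole is then at least $(\frac{16}{25}-\frac{25}{64})p^2-4p+4$, which is positive. This contradiction shows that $b\le p<15$ everywhere.
\end{proof}

The next lemma describes the region between nearby sheets of a surface.\\

\noindent\textbf{Definition.} Let $S$ be a closed embedded surface bounding a region $A$ in a closed hyperbolic 3-manifold $M$. Let $\nu$ be the unit normal pointing into $A$. The \textit{gap} at $x\in S$ is
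\[
\rho(x)=\sup\{t\ge0: d(\exp_x(t\nu),S)=t\}.
\]

\begin{lemma}\label{gap}
There is a universal $\delta_0>0$ with the following property. Suppose $\|S\|\le\omega$, where $\omega\ge1$, and put $\delta=\delta_0/\omega$.
\begin{enumerate}
\item The function $\min(\rho,2\delta)$ is $\frac1{100}$-Lipschitz on $S$, and is smooth where $\rho<2\delta$.
\item The set $\{\rho<2\delta\}$ is the $\bd I$-bundle of an $I$-bundle embedded in $A$. The involution $\iota$ exchanging the ends of the fibers preserves $\rho$ and satisfies $\|d\iota\|\le2$.
\item $\area\{\rho\ge\delta/4\}\le 8\operatorname{vol}(M)/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde S$ be the preimage of $S$ in $\h^3$. Each point of $\tilde S$ is the center of a nearly flat disk in $\tilde S$ of radius $\delta/\sqrt{\delta_0}$. Two such disks which come within $200\delta$ of each other at their centers are nearly parallel, since they do not cross. So within $100\delta$ of any of its points, $\tilde S$ is a finite union of disjoint graphs over the tangent plane, with slopes tending uniformly to $0$ with $\delta_0$. We call these graphs \textit{sheets}.

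Let $P$ be the sheet through a lift of $x$, and $P'$ the next sheet in the direction $\nu$. If there is no such sheet within $10\delta$, then $\rho\ge2\delta$ near $x$. Otherwise the distance functions to $P$ and $P'$ are smooth between the two sheets and have nearly opposite gradients. They agree on a smooth graph $Q$, along which their derivative is small, and the nearest point projections from $Q$ to $P$ and $P'$ are nearly isometric. The normal segment from the lift of $x$ meets $Q$ after time $\rho(x)$. Continuing along the shortest segment to $P'$ gives a fiber, which ends at a lift of $\iota(x)$. These fibers are disjoint, and they embed in $M$ because no deck transformation fixes a point of $Q$. This proves (1) and (2).

The map $(x,t)\mapsto\exp_x(t\nu)$ is injective on $\{0<t<\rho(x)\}$ and has Jacobian at least $1/2$ for $t<\delta$. This proves (3).
\end{proof}

\noindent\textbf{Definition.} Let $S$ be a closed orientable surface of genus at least two. A \textit{curve} is an essential simple closed curve, and two curves \textit{cross} if their geometric intersection number is positive. Fix a curve $K$ and let $S_K$ be the corresponding compactified annular cover. A curve crossing $K$ has lifts joining the two ends of $S_K$. The distance between two distinct such arcs is one plus their interior intersection number relative to endpoints. For curves, or sets of curves, $\alpha,\beta$ crossing $K$, let $d_K(\alpha,\beta)$ be the diameter of the set of all these lifts. A \textit{meridian} of a handlebody is a curve on its boundary which bounds a disk in it.\\

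The function $d_K$ satisfies the triangle inequality and is at most $3$ on disjoint curves. If $\tau_K$ is the Dehn twist, then $d_K(\alpha,\tau_K^k\beta)\to\infty$ as $|k|\to\infty$.\\

\noindent\textbf{Theorem B} (\cite{Beh}, \cite[Lemma 2.13]{Man}) If $K$, $K'$ and $\alpha$ cross pairwise, then $\min\{d_K(\alpha,K'),d_{K'}(\alpha,K)\}\le10$.\\

\noindent\textbf{Theorem C} (\cite[Theorem 1.1]{MaS}) If every meridian of a handlebody crosses $K$, then any two meridians have $d_K\le60$.

\begin{lemma}\label{twist}
Give $S$ any Riemannian metric, and let $\ell$ denote least length in a free homotopy class. If $\alpha_1,\alpha_2$ cross $K$ and $\ell(\alpha_i)\le L\,\ell(K)$, where $L\ge1$, then $d_K(\alpha_1,\alpha_2)\le CL^2$ for a universal $C$.
\end{lemma}

\begin{proof}
Represent the three curves by shortest geodesics. By \cite{FHS82} these are simple, and two distinct lifts to the universal cover meet at most once. We may assume $\alpha_1\neq\alpha_2$. Choose lifts $\tilde\alpha_1,\tilde\alpha_2$ to $S_K$ which cross the core and meet in $m\ge d_K(\alpha_1,\alpha_2)-C$ points. Let $\beta_i\subset\tilde\alpha_i$ be the arc of length $2\ell(\alpha_i)$ centered where $\tilde\alpha_i$ crosses the core.

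At each end of $\beta_i$, the line $\tilde\alpha_i$ crosses another lift of $K$ and enters a half-plane of $S_K$ which it never leaves. Each of $\tilde\alpha_1,\tilde\alpha_2$ meets this half-plane in a connected set, so they meet at most once there. Hence $\beta_1$ and $\beta_2$ have at least $m-4$ points in common.

Any two of these points are joined by subarcs of $\beta_1$ and $\beta_2$. The resulting loop is essential in $S_K$, so its length is at least $\ell(K)$. We thus have $m-4$ points in the rectangle $\beta_1\times\beta_2$ which are $\ell(K)$-separated in the sum metric. The sides of the rectangle are at most $2L\ell(K)$, so $m-4\le(4L+1)^2$.
\end{proof}

\noindent\textbf{Definition.} Let $A$ be a handlebody with boundary $S$. Consider an $I$-bundle in $A$ over a compact surface, meeting $S$ exactly in its $\bd I$-bundle $Y$, with involution $\iota:Y\to Y$. Assume that no component of $\bd Y$ is a meridian. For a component $H$ of $Y$ which does not lie in a disk of $S$, let $\hat H$ be the union of $H$ with the disks bounded by its trivial boundary components. Call $\hat H$ \textit{large} if $\chi(\hat H)\le-4$.\\

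The surfaces $\hat H$ are disjoint and $\pi_1$-injective in $S$. A component $e$ of $\bd Y$ is homotopic to $\iota e$ in $A$, so $e$ is trivial in $S$ if and only if $\iota e$ is. Also $\iota e\ne e$, because $\iota$ is free and reverses orientation. Hence $\iota$ extends to a free involution on the union of the $\hat H$.

\begin{lemma}\label{bundle}
In this situation, suppose that $K$ crosses every element of the set $\D$ of meridians, and that $K$ crosses some curve in a large $\hat H$. Then one of the following holds, with $C$ universal.
\begin{enumerate}
\item $K$ crosses a component $e$ of $\bd\hat H$, and $d_K(e,\D)\le C$.
\item $K$ is isotopic to a non-peripheral curve of $\hat H$, the curve $\iota K$ crosses $K$, and $d_K(\iota K,\D)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=(\hat H\cup\iota\hat H)/\iota$. Call a curve in $\hat H$ \textit{symmetric} if it covers a non-peripheral essential simple closed curve $q\subset Q$. We first show that a symmetric curve $\alpha$ is disjoint from some meridian, up to isotopy.

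Push $q$ off the added disks. If $q$ is one-sided, replace it by the boundary of its neighborhood; this does not change the isotopy class of $\alpha$. The fibers over $q$ form a properly embedded annulus $R\subset A$ with boundary $\alpha\cup\iota\alpha$.

Suppose $R$ is parallel, across a solid torus $W$, to an annulus $E\subset S$. Since $\alpha$ is non-peripheral, $E\subset\hat H$. Since $S$ is not a torus, $\iota E=E$, so $E/\iota$ is a M\"obius band. The fibers over its core, pushed off the added disks, form a M\"obius band in $W$ bounded by a core of $E$. But a core of $E$ generates $\pi_1(W)$ and is not a square. So $R$ is not boundary parallel. An annulus in a handlebody is compressible or boundary compressible, and in either case surgery on $R$ gives a meridian disjoint from $\alpha$.

Since $\chi(Q)\le-2$, the curves $q$ fill $Q$, and the symmetric curves fill $\hat H$. Thus $K$ crosses a symmetric curve $\alpha$, and $d_K(\alpha,\D)\le C$ by Theorem C. If $K$ crosses a component of $\bd\hat H$, then (1) follows.

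Otherwise $K$ is isotopic to a non-peripheral curve in $\hat H$. If $\iota K$ did not cross $K$, then the geodesic representative of $K$ in an $\iota$-invariant hyperbolic metric would be symmetric, and $K$ would miss a meridian. So $\iota K$ crosses $K$, and $\iota\hat H=\hat H$. It remains to bound $d_K(\alpha,\iota K)$. This is at most $3$ unless $\alpha$ crosses $\iota K$. In that case, since annular distances between curves of $\hat H$ can be computed in $\hat H$,
\[
d_K(\alpha,\iota K)=d_{\iota K}(\iota\alpha,K)\le d_{\iota K}(\alpha,K)+3 .
\]
Theorem B now gives $d_K(\alpha,\iota K)\le13$.
\end{proof}

\section{Obtaining explicit curvature bounds}

We need two existence theorems.\\

\noindent\textbf{Theorem D} (\cite{SY}, \cite{FHS83}, \cite{Wal}) Let $\Omega$ be a compact irreducible Riemannian 3-manifold whose boundary is strictly convex or empty. Let $S\subset\Omega$ be a closed orientable embedded $\pi_1$-injective surface of positive genus. Then $S$ is homotopic to an immersion of least area. This is either an embedding isotopic to $S$, or a double cover of an embedded one-sided surface whose regular neighborhood has boundary isotopic to $S$.\\

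\noindent\textbf{Theorem E} (\cite{GKM}) Let $S$ be a closed oriented surface of genus at least two. If $\theta:\pi_1(S)\to\mathrm{PSL}_2(\mathbb C)$ is non-elementary and lifts to $\mathrm{SL}_2(\mathbb C)$, then there is a $\theta$-equivariant local diffeomorphism from the universal cover of $S$ to $\bd\h^3$.\\

A least area surface need not exist in a noncompact manifold, so we minimize a weighted area.\\

\textit{Proof of Theorem \ref{bounds}(1).} A $\pi_1$-injective torus is isotopic to a cusp torus, whose principal curvatures are $1$. So let $S$ have genus at least two, and suppose that the conclusion fails.

Smooth the distance from a base point of $M$, by convolution in $\h^3$, to get a function $\varphi$ within $1$ of that distance, with $|\nabla\varphi|\le1.1$ and with bounded higher derivatives. Given $\epsilon\in(0,1)$ and a large number $D$, let $f=h(\varphi)$, where $h(t)=\epsilon t$ for $t\le D$, $\epsilon\le h'\le1.1$ everywhere, and $h'=1.1$ for $t\ge D+1$. We choose $h$ with higher derivatives bounded independently of $\epsilon$ and $D$.

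For $D'>D$, choose a compact irreducible submanifold $\Omega$ containing $\{\varphi\le D'+1\}$. Give it $e^{2f}$ times the hyperbolic metric, further enlarged near $\bd\Omega$ to make the boundary strictly convex. Let $\Sigma$ be the immersion provided by Theorem D. Its weighted area is at most the weighted area $a$ of $S$, and $a$ does not depend on $D$ or $D'$. Unless we say ``weighted'', all quantities below refer to the hyperbolic metric. By assumption $\Sigma$ has a point $x_D$ with a principal curvature exceeding $3.9$ in absolute value.

On unit balls of $\h^3$ lying over $\{\varphi\le D'\}$, the weighted metric has uniformly bounded geometry after multiplication by a constant. By Theorem A and elliptic regularity, the second fundamental form of $\Sigma$ and its derivatives are uniformly bounded on $\{\varphi\le D'-2\}$. At points $x$ of this part of $\Sigma$ we therefore have
\begin{equation}\label{area}
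\inj_\Sigma(x)\ge c\min\{1,\inj_M(x)\},\qquad a\ge c\min\{1,\inj_\Sigma(x)\}^2e^{2f(x)} .
\end{equation}

We claim that $D'$ can be chosen so that $\Sigma\subset\{\varphi<D'-2\}$. The group $\pi_1(S)$ acts freely and discretely on $\h^3$, so the induced metric on $\Sigma$ has volume entropy at most $2$. Katok's inequality $(\text{entropy})^2\cdot\area\ge2\pi|\chi|$ \cite{Kat} gives $\area(\Sigma)\ge\pi$. Since $f\ge\epsilon\varphi$, the surface $\Sigma$ meets a compact set independent of $D$ and $D'$. By \eqref{area}, we can enlarge this set to contain all points of $\Sigma\cap\{\varphi\le D'-2\}$ in the thick part of $M$. Add the finitely many Margulis tubes which meet it, and call the result $B_\epsilon$. Starting from the original compact set, $\Sigma$ stays in the union of $B_\epsilon$ and the cusps as long as $\varphi\le D'-2$. In a cusp $\inj_M\ge ce^{-\varphi}$, while $f\ge1.1(\varphi-D-1)$. So \eqref{area} bounds $\varphi$ there independently of $D'$. As $\Sigma$ is connected, the claim follows.

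Now fix $\epsilon$ and let $D\to\infty$. Suppose that $\varphi(x_D)\to\infty$. Then $x_D$ lies in a cusp, and $\inj_\Sigma(x_D)\to0$ by \eqref{area}. So a lift of $\Sigma$ is invariant under a parabolic which moves a lift of $x_D$ by a distance tending to $0$. A subsequence of these pointed lifts converges smoothly to a surface invariant under a one-parameter parabolic group. The orbits of the group are horocycles and are lines of curvature, so one principal curvature of the limit has absolute value at most $1$. Weighted minimality gives $|k_1+k_2|\le2|\nabla f|\le2.42$. Both principal curvatures are then at most $3.42$ in absolute value, a contradiction.

For each $\epsilon$ we can therefore choose $D\ge\varphi(x_D)+1/\epsilon$. As $\epsilon\to0$, the rescaled weighted metrics based at lifts of $x_D$ converge smoothly to the metric of $\h^3$. The universal covers of the surfaces $\Sigma$ are stable, and a subsequence converges to a complete stable minimal surface with a principal curvature at least $3.9>\sqrt{15}$. This contradicts Lemma \ref{stable}. \hfill$\Box$\\

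\textit{Proof of Theorem \ref{bounds}(2).} Since $M$ is aspherical, it suffices to realize the induced homomorphism $\theta:\pi_1(S)\to\pi_1(M)$. Let $\Gamma$ be its image.

Suppose first that $\Gamma$ is non-elementary. The holonomy of $M$ lifts to $\mathrm{SL}_2(\mathbb C)$ \cite{Cul}, so Theorem E applies. We follow \cite{Eps} and use the hyperboloid model. A metric on $S$ in the pulled back conformal class lifts the map of Theorem E to an equivariant spacelike immersion $\xi$ into the future light cone. Let $\zeta$ be the null vector orthogonal to $d\xi$ with $\langle\xi,\zeta\rangle=-1/2$. Then $d\zeta=d\xi\circ B$ for an endomorphism $B$ of $TS$. The map $x_t=e^t\xi+e^{-t}\zeta$ takes values in $\h^3$ and has unit normal $\nu_t=e^t\xi-e^{-t}\zeta$, and
\[
dx_t=e^t\,d\xi\circ(I+e^{-2t}B),\qquad d\nu_t=e^t\,d\xi\circ(I-e^{-2t}B).
\]
As $S$ is compact, for large $t$ this is an equivariant immersion with principal curvatures arbitrarily close to $1$.

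Suppose now that $\Gamma$ is elementary, and hence abelian. Write $S$ as the connected sum of a sphere and tori $T_1,\dots,T_g$. Then $\theta$ is determined by its restrictions to the groups $H_1(T_i)$. Each restriction either kills a primitive class, or is injective. In the second case it is induced by a covering map from $T_i$ to an arbitrarily large horospherical torus in $\h^3/\Gamma$. We will join these tori and a large round sphere by tubes. Self-intersections are allowed throughout.

For every $\eta>0$ there are circles of geodesic curvature less than $1+\eta$. Moving a frame along arcs of such circles generates a transitive group of motions. So any two unit vectors in $\h^2$ or $\h^3$ are joined by a smooth curve of curvature less than $1+\eta$, which can be kept within a distance $C(\eta)$ of any given path between their base points.

Fix $r$ with $\coth r<1+\epsilon$. The tube of radius $r$ about such a curve in $\h^3$ has principal curvatures $\coth r$ and
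\[
\frac{\sinh r-\kappa\cosh r}{\cosh r-\kappa\sinh r},\qquad |\kappa|<1+\eta .
\]
For small $\eta$ it is immersed and satisfies the required bound.

To attach a tube to a large sphere or a horosphere $P$, take a geodesic $L$ normal to $P$. Remove from $P$ the disk about the foot of $L$ consisting of points within $r+C(\epsilon)+1$ of $L$. In a half-plane bounded by $L$, continue the profile of $P$ by a curve of curvature less than $1+\epsilon$ which stays at distance at least $r$ from $L$ and ends along the equidistant curve at distance $r$. This is possible by the remark above: steer onto a distant part of a geodesic tangent to the equidistant curve, follow it to the point of tangency, and smooth. Rotating about $L$ gives an annulus which ends in a tube of radius $r$. Its principal curvatures are the curvature of the profile and a number of absolute value at most $\coth r$. The profile may end in either direction along $L$, and the two choices carry a given side of $P$ to opposite sides of the tube.

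Take the sphere and the tori so large that the removed disks are embedded and disjoint. For each $T_i$ on which $\theta$ kills a primitive class, attach two congruent annuli to the sphere and join them by a tube in the homotopy class prescribed by $\theta$. Join each remaining $T_i$ to the sphere by a tube, choosing the annulus on $T_i$ so that the orientations match. The resulting immersion induces $\theta$, and we project it to $M$. \hfill$\Box$\\

\textit{Proof of Theorem \ref{fiber}.} If either assertion fails, there are immersions $F_j$ homotopic to $F$ with $\|F_j\|\le1+1/j$, which either have bounded area or are embedded and have area tending to infinity.

Suppose the areas are bounded. Writing the surfaces locally as graphs, we find a subsequence converging in $C^1$ to a $C^{1,1}$ immersion $F_\infty$ homotopic to $F$, with $|k_1|,|k_2|\le1$ almost everywhere. Any two points of its universal cover are joined by a limit $\sigma$ of geodesics of the $F_j$, and $\sigma$ has curvature at most $1$ in $\h^3$. For a future null vector $\xi$ in the hyperboloid model, the function $-\langle\sigma,\xi\rangle$ is therefore convex. It follows that the lifted surface is embedded and misses the interior of each of its tangent horoballs. Hence its normal exponential map is injective, and descends to an injection of $F\times\mathbb R$ into the infinite cyclic cover. That cover has linear volume growth, while the Jacobian of the map is
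\[
(\cosh t+k_1\sinh t)(\cosh t+k_2\sinh t).
\]
So $(1+k_1)(1+k_2)=(1-k_1)(1-k_2)=0$ almost everywhere. Then $F_\infty$ is minimal, hence smooth, with principal curvatures $\pm1$. This contradicts \eqref{simons}.

Suppose instead that the $F_j$ are embedded with area tending to infinity. Their Gauss curvatures $\kappa_j=k_1k_2-1$ are at most $3/j$, so the mean of $|\kappa_j|$ tends to $0$ by Gauss--Bonnet. By averaging, we can choose base points so that $\kappa_j\to0$ in $L^1$ on each ball of fixed radius in the universal covers. A subsequence of pointed lifts converges in $C^1$ to a complete $C^{1,1}$ surface with $|k_1|,|k_2|\le1$. Hessian determinants are weakly continuous, so $k_1k_2=1$ almost everywhere. Thus $d\nu=u\,dx$ in the hyperboloid model, with $u=\pm1$. Taking the exterior derivative shows that $u$ is constant, so the limit is a horosphere. Since the manifold is closed, some deck translate of this horosphere crosses it transversely. This is impossible for a limit of lifts of embedded surfaces. \hfill$\Box$

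\section{Heegaard surfaces with large curvature}

We prove Theorem \ref{heegaard} in this section. The constants $C$ and $c$ are independent of the parameters $n$, $k$ and $\omega$ below, and $n$ is large.\\

\noindent\textbf{\textit{The examples.}} Let $N$ be the exterior of the link formed by the closure of the pseudo-Anosov braid $\sigma_1\sigma_2^{-1}$ (first component) and its axis (second component). Its interior is hyperbolic. The standard meridians and longitudes satisfy $l_1=3m_2$ and $l_2=3m_1$ in $H_1(N)$. The cohomology class $(m_1,m_2)\mapsto(0,1)$ is fibered. By \cite{Thu}, so is the class $(m_1,m_2)\mapsto(1,n)$, and its fiber is connected and has $-\chi$ comparable to $n$. This fiber meets the first boundary torus in a single curve
\[
\lambda=l_1-3n\,m_1 .
\]
It meets the second in at most three curves, of the slope determined by $nl_2-3m_2$.

Fill the second torus along this slope, and the first along $\mu=m_1+k\lambda$, where $k\ge2$. Call the result $M$, and call the cores of the filling tori $\gamma_1$ and $\gamma_2$. Then $M$ is an open book with binding $\gamma_1$, whose page is the capped fiber. Two pages together form a Heegaard surface $S$, of genus comparable to $n$, which bounds handlebodies $A$ and $B$. Write $K$ for the binding regarded as a separating curve on $S$.

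Each handlebody is the product of a page and an interval, so the pages are $\pi_1$-injective in it and every meridian crosses $K$. Changing $k$ by one changes the gluing of $A$ to $B$ by a Dehn twist about $K$. We may therefore choose $k=k(n)$ so that the sets of meridians satisfy
\begin{equation}\label{far}
d_K(\D_A,\D_B)\ge n^2 .
\end{equation}
By Theorem C, no meridian of $A$ is disjoint from a meridian of $B$. So $S$ is strongly irreducible.

Both filling slopes have length at least $cn$ on fixed cusp tori of $N$. By Thurston's Dehn filling theorem (see \cite[Chapter E]{BP}), $M$ is hyperbolic with bounded volume, and the $\gamma_i$ are geodesics. They are the cores of disjoint Margulis tubes $U_i$, of radii $R_i$. The complement of these tubes has injectivity radius at least $c$ and is uniformly bilipschitz to a fixed compact core of $N$, by a map respecting slopes. In particular $\bd U_i$ has bounded diameter, and its meridian has length $2\pi\sinh R_i\ge cn$.

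A class on $\bd U_1$ which is homologous to $\gamma_1$ in $U_1$ has the form, up to sign,
\[
\lambda+j\mu=(1+jk)\,l_1+\bigl(j-3n(1+jk)\bigr)m_1 .
\]
Since $|1+jk|\ge\max\{1,|j|\}$, the last coefficient is at least $3n-1$ in absolute value. Hence
\begin{equation}\label{long}
\text{a cycle on $\bd U_1$ homologous to $\pm\gamma_1$ in $U_1$ has length at least $cn$.}
\end{equation}

\textit{Proof of Theorem \ref{heegaard}.} Move $S$, $A$, $B$ and $K$ by an ambient isotopy, keeping their names, and let $\omega=\max\{1,\|S\|\}$. We must show that $\omega^3\ge cn$, so we may assume that $\omega^3\le n$. Let $\delta=\delta_0/\omega$, let $\rho$ be the gap on the side of $A$, and put $X^+=\{\rho\ge\delta/4\}$. In either tube, let $T_r$ be the set of points at distance $r$ from the core.

\begin{claim}\label{deep}
If $x\in X^+$ lies on $T_r\subset U_i$, then $\cosh r\ge c\,\delta\cosh R_i$.
\end{claim}

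\begin{proof}
Suppose that $\cosh r\le\theta\delta\cosh R_i$, with $\theta$ small. Radial projection from $\bd U_i$ shows that $T_s$ has intrinsic diameter at most $\eta=C\theta\delta$ for all $s\le r+\delta$. The point $\exp_x(\delta\nu/4)$ lies on such a $T_s$ and is at distance $\delta/4$ from $S$. So all of $T_s$ is at distance at least $\delta/5$ from $S$. The surface $S$ is connected, and it is not contained in $U_i$ because it carries $\pi_1(M)$. It therefore lies outside $T_s$. Let $y\in S$ be a point closest to $\gamma_i$. Its distance $r_0$ from $\gamma_i$ lies in $[\delta/5,r]$.

Lift to the universal cover of $U_i\setminus\gamma_i$. The torus $T_{r_0}$ lifts to a Euclidean plane, on which the deck group acts as a lattice $\Lambda$ of covering radius at most $\eta$. The sheet of $S$ through a lift of $y$ is tangent to this plane. Since $r_0\ge\delta/5$, it is the radial graph of a function $u$ on a disk of radius $c\delta$ about $0$, with its minimum at $0$. We take $\theta$ so small that $10\eta<c\delta$.

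Let $v\in\Lambda$ with $|v|\le3\eta$. The function $u(z)-u(z-v)$ is nonpositive at $0$ and nonnegative at $v$, so the graph meets its translate by $v$. As $S$ is embedded, $u(z)=u(z-v)$ wherever both are defined. Hence the graphs over the closed $\eta$-disk and over the open $2\eta$-disk have the same image in $M$. This image is open and closed in $S$, so $S\subset U_i$, a contradiction.
\end{proof}

Let $\Pi$ be the radial retraction of $M\setminus(\gamma_1\cup\gamma_2)$ onto the closed complement of the tubes. Since $\delta\cosh R_i\to\infty$, Claim \ref{deep} shows that $\|d\Pi\|\le C\omega$ within distance $1$ of $X^+$. So $M$ has injectivity radius at least $c\delta$ at points of $X^+$. Consequently there is a constant $c_1\in(0,1)$ such that each ball in $S$ of radius $c_1\delta$ centered in $X^+$ is an embedded, nearly flat disk.

Let $K^*$ be a shortest representative of $K$ on $S$. By Lemma \ref{gap}, $\area(X^+)\le C\omega$. Apply the coarea formula to $\rho$ on $S$ and on $K^*$. We obtain a value $t\in(\delta/2,\delta)$, regular for both, such that $Y=\{\rho\le t\}$ satisfies
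\begin{equation}\label{short}
\operatorname{length}(\bd Y)\le C\omega^2,\qquad \#(K^*\cap\bd Y)\le C\omega\,\ell(K).
\end{equation}
By Lemma \ref{gap}, $Y$ is the $\bd I$-bundle of an $I$-bundle in $A$. Let $X=\{\rho\ge t\}$.

\begin{claim}\label{genus}
At most $C\omega^3$ components of $\bd Y$ are essential in $S$, and the total genus of $X$ is at most $C\omega^3$.
\end{claim}

\begin{proof}
An essential component of $\bd Y$ has length at least $c_1\delta$, which gives the first statement. For the second, take a maximal $(c_1\delta/10)$-separated subset of $X$, in the metric of $S$. The disks of radius $c_1\delta/20$ about its points are disjoint and lie in $X^+$, so it has at most $C\omega^3$ points. Join two of them by a geodesic when they are within $3c_1\delta/10$. This gives a graph of bounded valence, and every loop in $X$ is homotopic in $S$ to a loop in the graph. So the image of $H_1(X)$ in $H_1(S)$ has rank at most $C\omega^3$. This rank is at least twice the total genus of $X$.
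\end{proof}

\begin{claim}\label{alternative}
Either $\omega^3\ge cn$, or there is a curve $\alpha_A$ crossing $K$ such that
\[
\ell(\alpha_A)\le C\omega^3\ell(K)\qquad\text{and}\qquad d_K(\alpha_A,\D_A)\le C .
\]
\end{claim}

\begin{proof}
Suppose that a component $e$ of $\bd Y$ crosses $K$ and has $d_K(e,\D_A)\le C$. Then $K^*$ meets $e$, so \eqref{short} gives $1\le C\omega\,\ell(K)$, and we can take $\alpha_A=e$. By Theorem C, this covers the case where a component of $\bd Y$ is a meridian. We may therefore assume that none is, so that Lemma \ref{bundle} applies. We have also covered conclusion (1) of that lemma.

Suppose that conclusion (2) holds for some large $\hat H$. In the cover of $S$ corresponding to $\pi_1(\hat H)$, the curve $K^*$ lifts to a simple closed curve which meets the compact lift of $H$. Each of its arcs outside that lift lies in a disk or a half-open annulus, and so is homotopic, relative to endpoints, to an embedded arc of $\bd H$. Replace each arc in this way. By \eqref{short}, the result is a loop in $H$ homotopic to $K$, of length at most $C\omega^3\ell(K)$. Since $\|d\iota\|\le2$, we can take $\alpha_A=\iota K$.

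In the remaining case $K$ crosses no curve in any large $\hat H$. It can then be isotoped into the interior of $Z$, the closed complement of the large $\hat H$. The essential components of $\bd Y$ cut $Z$ into surfaces $\hat H$ with $\chi\ge-3$ and components of $X$ with disks attached. By Claim \ref{genus}, $-\chi(Z)\le C\omega^3$. Cut $Z$ along $K$, and let $F$ be a component adjacent to $K$. Since $K$ separates $S$, the boundary of $F$ consists of one copy of $K$ and some essential components of $\bd Y$. None of the pieces is a disk, so $-\chi(F)\le C\omega^3$.

We now homotope the inclusion of $F$ in $M$. Send $K$ once around the geodesic $\gamma_1$. Apply $\Pi$ to the other boundary curves; by \eqref{short} their total length becomes at most $C\omega^3$. Replace them by geodesic polygons with sides of length at most $1$, using at most $C\omega^3$ sides in all. These polygons stay at distance at least $R_1-1$ from $\gamma_1$. Triangulate $F$ using only their vertices and one vertex on $K$, and straighten the triangles. There are at most $C\omega^3$ triangles, each of area less than $\pi$. The resulting map has area at most $C\omega^3$.

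For almost every $r\in(R_1-2,R_1-1)$, the preimage of $T_r\subset U_1$ is a cycle. Together with $K$ it bounds the part of $F$ mapped inside $T_r$, so its image is homologous to $\pm\gamma_1$ in $U_1$. The tori $T_r$ in this range are uniformly bilipschitz to $\bd U_1$, so by \eqref{long} the image has length at least $cn$. The coarea formula shows that the map has area at least $cn$. Hence $\omega^3\ge cn$.
\end{proof}

The same three claims hold with $B$ in place of $A$. If the first alternative of Claim \ref{alternative} holds on either side, we are done. Otherwise we have curves $\alpha_A$ and $\alpha_B$, and \eqref{far} and Lemma \ref{twist} give
\[
n^2\le d_K(\D_A,\D_B)\le d_K(\alpha_A,\alpha_B)+C\le C\omega^6 .
\]
So $\omega^3\ge cn$ in every case. For large $n$ this forces $\omega=\|S\|$. Since the genus of $S$ is comparable to $n$, the theorem follows. \hfill$\Box$

\begin{thebibliography}{FHS83}

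\bibitem[Beh06]{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem[BP92]{BP} R. Benedetti and C. Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.

\bibitem[Bre10]{Bre10} W. Breslin, \emph{Curvature bounds for surfaces in hyperbolic 3-manifolds}, Canad. J. Math. \textbf{62} (2010); arXiv:math/0703208.

\bibitem[Bre11]{Bre11} W. Breslin, \emph{Principal curvatures of fibers and Heegaard surfaces}, Pacific J. Math. \textbf{250} (2011), 61--66.

\bibitem[Cul86]{Cul} M. Culler, \emph{Lifting representations to covering groups}, Adv. Math. \textbf{59} (1986), 64--70.

\bibitem[Eps84]{Eps} C. L. Epstein, \emph{Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space}, preprint, 1984.

\bibitem[FVP21]{FVP} J. Farre and F. Vargas Pallete, \emph{Minimal area surfaces and fibered hyperbolic 3-manifolds}, arXiv:2105.02631.

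\bibitem[FS80]{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem[FHS82]{FHS82} M. Freedman, J. Hass and P. Scott, \emph{Closed geodesics on surfaces}, Bull. London Math. Soc. \textbf{14} (1982), 385--391.

\bibitem[FHS83]{FHS83} M. Freedman, J. Hass and P. Scott, \emph{Least area incompressible surfaces in 3-manifolds}, Invent. Math. \textbf{71} (1983), 609--642.

\bibitem[GKM00]{GKM} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. \textbf{151} (2000), 625--704.

\bibitem[HL21]{HL} Z. Huang and B. Lowe, \emph{Beyond almost Fuchsian space}, preprint, 2021.

\bibitem[Kat82]{Kat} A. Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 339--365.

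\bibitem[LT26]{LT} M. Lackenby and A. Tsvietkova, \emph{Polynomially many surfaces of fixed Euler characteristic in a hyperbolic 3-manifold}, arXiv:2603.03716.

\bibitem[Lyn26]{Lyn} S. Lynch, \emph{The Cheng--Yau gradient estimate for Jacobi fields}, arXiv:2611.12758.

\bibitem[Man13]{Man} J. Mangahas, \emph{A recipe for short-word pseudo-Anosovs}, Amer. J. Math. \textbf{135} (2013), 1087--1116.

\bibitem[MS13]{MaS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013), 1--62; arXiv:1010.3174.

\bibitem[MS98]{MoS} Y. Moriah and J. Schultens, \emph{Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal}, Topology \textbf{37} (1998), 1089--1112.

\bibitem[Sch83]{Sch} R. Schoen, \emph{Estimates for stable minimal surfaces in three-dimensional manifolds}, Ann. of Math. Stud. \textbf{103} (1983), 111--126.

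\bibitem[SY79]{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. \textbf{110} (1979), 127--142.

\bibitem[Smi06]{Smi} G. Smith, \emph{Equivariant Plateau problems}, arXiv:math/0602271.

\bibitem[Thu86]{Thu} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339, 99--130.

\bibitem[Wal68]{Wal} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
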